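\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\sset}{\mathit{sSet}}
\newcommand{\dset}{\mathit{dSet}}
\newcommand{\sdset}{\mathit{sdSet}}
\newcommand{\preoper}{\mathit{PreOper}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\To}{\longrightarrow}

\title{Segal operads without completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cisinski and Moerdijk that dendroidal
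sets, complete dendroidal Segal spaces and Segal operads are the subject of three
Quillen equivalent model categories, including their description of the fibrant
objects. Rezk completion, Dwyer--Kan equivalences and the combinatorics of tensor
products are replaced by one observation: adding a unary vertex to a tree loops the
fibres of its matching map.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Dendroidal sets were introduced by Moerdijk and Weiss \cite{MW1,MW2} as presheaves
on a category of trees, and they are to coloured operads what simplicial sets are to
categories. Cisinski and Moerdijk \cite{CM1} gave the category $\dset$ of dendroidal
sets a model structure whose fibrant objects are the $\infty$-operads, extending
Joyal's model structure for quasi-categories.

Quasi-categories have two well known relatives among simplicial spaces, namely the
complete Segal spaces of Rezk \cite{Re} and the Segal categories. The three were
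compared by Bergner \cite{Be1,Be2} and by Joyal and Tierney \cite{JT}. The operadic
form of this comparison involves the category $\sdset$ of dendroidal spaces, and its
full subcategory $\preoper$ of Segal pre-operads, in which the space of colours is
discrete. It is the main result of \cite{CM2} (see Corollaries 6.7 and 6.8, and
Theorems 8.13, 8.15 and 8.17 there), and reads as follows.

\begin{mainthm}[Cisinski--Moerdijk]
Give $\sdset$ the dendroidal Rezk model structure, whose fibrant objects are the
complete dendroidal Segal spaces.
\begin{itemize}
\item[(a)] The inclusion $\dset\subset\sdset$ is a left Quillen equivalence, and it
preserves and detects weak equivalences.
\item[(b)] There is a left proper cofibrantly generated model structure on $\preoper$
whose cofibrations and weak equivalences are the maps which are such in $\sdset$.
\item[(c)] Its fibrant objects are exactly the Reedy fibrant Segal operads.
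\item[(d)] The inclusions $\dset\subset\preoper\subset\sdset$ are left Quillen
equivalences.
\end{itemize}
\end{mainthm}

The original proof constructs a completion for dendroidal Segal spaces. It also
recognizes weak equivalences as the Dwyer--Kan equivalences (the fully faithful and
essentially surjective maps), first between $\infty$-operads and then between Segal
spaces. Bonventre and Pereira \cite{BP}, working equivariantly, showed that (a), (b)
and (d) can be obtained quite formally from a joint Bousfield localization, once
Segal cores have been compared with inner horns; for (a), see also
\cite[Chapter~12]{HM}. Theirs is the simplest proof of the whole theorem that we know.
For (c), however, they still develop the homotopy operad of a Segal space, Rezk
completion and Dwyer--Kan equivalences, and analyse the tensor product of an interval
with a corolla \cite[Section~5]{BP}. The theory of Dwyer--Kan equivalences also
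underlies the related model structures of Moser and Nuiten \cite{MN} and of Candeias
and Guti\'errez \cite{CG}.

The purpose of this paper is to prove the theorem without any of these tools. What
takes their place is Proposition~\ref{delooping}. Let $S$ be a tree with at least one
vertex, and let $T$ be obtained by attaching a unary vertex under its root. Under the
Segal condition, each nonempty fibre of the matching map at $S$ is the base of a
fibration with contractible total space, whose fibres are fibres of the matching map
at $T$. So if all these fibres are nonempty, they are all connected, hence all simply
connected, and so on. This turns a lifting property of dendroidal \emph{sets} into the
corresponding one for dendroidal \emph{spaces}, and (c) follows by the retract
argument. The same argument describes the fibrations with fibrant target
(Theorem~\ref{fibrations}). We have not found this proposition, or this use of it, in
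the literature.

The remaining steps are shortened forms of known arguments. In
Section~\ref{sec:cores}, one filtration compares Segal cores and inner horns in both
directions at once. It is of the kind used in \cite[Lemma~5.1]{MW2},
\cite[Proposition~2.4]{CM2} and \cite[Section~3]{BP}, and the induction it feeds
appears for simplicial spaces in \cite[Lemma~C.1]{BW}. Section~\ref{sec:segal}
contains the delooping argument. In Section~\ref{sec:complete} we prove (a) by reading
a dendroidal space along its rows, an idea of Joyal and Tierney \cite{JT} which is also
behind \cite[Theorem~6.6]{CM2} and \cite[Section~4]{BP}; no second localization is
needed. Section~\ref{sec:preoper} deduces (b) from Smith's theorem, as in
\cite{CM2,BP}, and Section~\ref{sec:segoper} proves (c) and (d).

No result of \cite{CM2} is used. We take as given the model structure on $\dset$, the
Reedy model structure on $\sdset$, and some general facts on model categories, all
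stated in Section~\ref{sec:prelim}. The tensor product occurs only through the
cylinders $\Omega[T]\otimes J$ in the definition of completeness. In particular, we
neither use nor assert that these model structures are monoidal; see the erratum to
\cite{CM1}.

\section{Preliminaries}\label{sec:prelim}

\begin{paragr}\label{trees}
We use the category $\Omega$ of trees of \cite{MW1}, and write $\Omega[T]$ for the
dendroidal set represented by $T$. The tree without vertices and the dendroidal set it
represents are both denoted by $\eta$. The following facts can be found in
\cite[Chapter~3]{HM} or \cite[Section~2.1]{BP}.

A \emph{face} of $T$ is a subobject of $T$ in $\Omega$, and every subobject of
$\Omega[T]$ is the union of the faces it contains. A \emph{subtree} is a face obtained
by a composite of outer face maps; this includes $T$ and its single edges. Each face is
uniquely of the form $U/D$, where $U$ is a subtree and $D$ is a set of inner edges of
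$U$, which are contracted. A face of $U/D$ is either some $U/D'$ with $D'\supseteq D$,
or a face of a subtree with fewer vertices than $U$.

The boundary $\partial\Omega[T]$ consists of all the faces except $T$. For an inner
edge $e$, the inner horn $\Lambda^e[T]$ consists of all the faces except $T$ and $T/e$.
Thus
\begin{equation}\label{eq:boundary}
\partial\Omega[T]=\Lambda^e[T]\amalg_{\partial\Omega[T/e]}\Omega[T/e]\,.
\end{equation}
A monomorphism $A\to B$ of dendroidal sets is \emph{normal} if $\mathrm{Aut}(T)$ acts
freely on $B(T)-A(T)$ for all $T$, and $B$ is normal if $\varnothing\to B$ is. The
normal monomorphisms are generated by the inclusions
$b_T:\partial\Omega[T]\to\Omega[T]$. An \emph{$\infty$-operad} is a dendroidal set with
the extension property for inner horns. We write $J$ for the dendroidal nerve of the
groupoid with two objects and one isomorphism between them, and $\eta\to J$ for the
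inclusion of one object.
\end{paragr}

\begin{thm}[{\cite[Theorem~2.4 and Section~3]{CM1}}]\label{operadic}
There is a model structure on $\dset$ with the normal monomorphisms as cofibrations
and the $\infty$-operads as fibrant objects. A map between $\infty$-operads is a
fibration if and only if it has the right lifting property with respect to the inner
horn inclusions and to $\eta\to J$. The inner horn inclusions and the projections
$\Omega[T]\otimes J\to\Omega[T]$ are weak equivalences between normal objects.
\end{thm}

Its weak equivalences are the \emph{weak operadic equivalences}. In \cite{CM1}, the
condition on $\eta\to J$ is phrased as the lifting of isomorphisms in the homotopy
categories of the underlying quasi-categories. The two forms are equivalent by a
result of Joyal, recalled in \cite[Section~1]{JT}. Note that $\eta\otimes J=J$.

\begin{paragr}\label{transposition}
A \emph{dendroidal space} is a presheaf $X$ on $\Delta\times\Omega$. Its \emph{columns}
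are the simplicial sets $X(T)$ and its \emph{rows} are the dendroidal sets $X_n$.
Simplicial sets and dendroidal sets are regarded as dendroidal spaces which are
constant in the other variable. The inclusion $\dset\subset\sdset$ is left adjoint to
$X\mapsto X_0$. For a dendroidal set $A$ and a simplicial set $K$, define a simplicial
set $X^A$ and a dendroidal set $X_K$ by
\[
(X^A)_n=\Hom(A,X_n)\,,\qquad X_K(T)=\Hom(K,X(T))\,.
\]
Maps $u:K\to L$ in $\sset$, $v:A\to B$ in $\dset$ and $p:X\to Y$ in $\sdset$ give rise to
\begin{gather*}
u\pp v:(K\times B)\amalg_{K\times A}(L\times A)\To L\times B\,,\\
p^v:X^B\To X^A\times_{Y^A}Y^B\,,\qquad p_u:X_L\To X_K\times_{Y_K}Y_L\,.
\end{gather*}
Writing $\pitchfork$ for the lifting property, we have by adjunction
\begin{equation}\label{eq:transpose}
(u\pp v)\pitchfork p\quad\Longleftrightarrow\quad u\pitchfork p^v
\quad\Longleftrightarrow\quad v\pitchfork p_u\,.
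\end{equation}
The \emph{matching map} of $p$ at $T$ is
\[
\mu_T(p)=p^{b_T}:X(T)\To X^{\partial\Omega[T]}\times_{Y^{\partial\Omega[T]}}Y(T)\,.
\]
In particular $\mu_\eta(p)=p(\eta)$. By definition, \emph{the row $p_n$ is a trivial
fibration in $\dset$ if and only if all the $\mu_T(p)$ are surjective on
$n$-simplices}.
\end{paragr}

\begin{paragr}\label{reedy}
The \emph{Reedy model structure} on $\sdset$ is that of \cite[Theorem~1.6]{BM}; see
also \cite[Chapter~12]{HM}. Its weak equivalences are the columnwise weak homotopy
equivalences, and $p$ is a (trivial) fibration if all the $\mu_T(p)$ are (trivial) Kan
fibrations. It is left proper, combinatorial and simplicial, and $X^A$ is the
simplicial set of maps from $A$ to $X$. So $p^v$ is a Kan fibration whenever $p$ is a
Reedy fibration and $v$ is a normal monomorphism.

The cofibrations are the maps which are normal monomorphisms in each row; we again call
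them normal monomorphisms. By the skeletal filtration \cite[8.1.35]{Ci}, each of them is
a transfinite composite of pushouts of the \emph{cells} $\delta_n\pp b_T$, where
$\delta_n$ is the inclusion $\partial\Delta[n]\to\Delta[n]$.
\end{paragr}

\begin{paragr}\label{resolutions}
Viewing $\sdset$ as the category of simplicial objects in $\dset$ gives a second Reedy
model structure \cite[Theorem~5.2.5]{Ho}, which we call the \emph{row model structure}.
Its weak equivalences are the rowwise weak operadic equivalences, and $p$ is a
(trivial) fibration if all the $p_{\delta_n}$ are (trivial) fibrations in $\dset$. By
\eqref{eq:transpose}, it has the same trivial fibrations as the structure of
\ref{reedy}, hence the same cofibrations.

A \emph{resolution} is a fibrant object $X$ of the row model structure for which all
the degeneracies $X_0\to X_n$ are weak operadic equivalences. We need the following
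facts, valid in any model category \cite[Sections~5.2 and~5.4]{Ho}. Every fibrant
object is $X_0$ for some resolution $X$. For a resolution $X$, the functor
$A\mapsto X^A$ takes cofibrations to Kan fibrations, and weak equivalences between
cofibrant objects to weak homotopy equivalences. For cofibrant $A$, the set
$\pi_0(X^A)$ is naturally the set $[A,X_0]$ of maps in the homotopy category.
\end{paragr}

\begin{paragr}\label{smith}
We use Smith's theorem in the following form; see \cite[Theorem~1.7 and
Propositions~1.15 and~1.18]{Bek} and \cite[Section~A.2.6]{Lu}. Let $F:\mathcal C\to\mathcal M$
be a colimit preserving functor from a locally presentable category to a left proper
combinatorial model category, and let $I$ be a set of maps of $\mathcal C$. Suppose that
$F$ sends the elements of $I$ to cofibrations, and sends the maps with the right lifting
property with respect to $I$ to weak equivalences. Then $\mathcal C$ has a left proper
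combinatorial model structure with generating cofibrations $I$, in which $f$ is a weak
equivalence if and only if $F(f)$ is one.
\end{paragr}

\section{Segal cores}\label{sec:cores}

\begin{definition}
The \emph{Segal core} $\Sc[T]\subset\Omega[T]$ is the union of the subtrees of $T$
having at most one vertex.
\end{definition}

\begin{lemma}\label{core}
Let $e$ be an inner edge of $T$. The inclusion $\Sc[T]\to\Lambda^e[T]$ is a finite
composite of pushouts of inner horn inclusions of trees with fewer vertices than $T$.
\end{lemma}

\begin{proof}
The faces outside $\Sc[T]$ are the $U/D$ for which $U$ has at least two vertices. Choose
an inner edge $e_U$ in each such subtree $U$, with $e_T=e$. These faces then fall into
disjoint pairs
\[
\{\,U/D\,,\ U/(D\cup\{e_U\})\,\}\,,\qquad e_U\notin D\,.
\]
List the pairs by increasing number of vertices of $U$ and, for a given $U$, by
decreasing cardinality of $D$. The last pair is $\{T,T/e\}$.

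Consider the pair $\{F,F/e_U\}$ with $F=U/D$. By \ref{trees}, any other face of $F$ is
either a face of a smaller subtree, or is $U/D'$ with $D'-\{e_U\}\supsetneq D$. In both
cases it lies in $\Sc[T]$ or belongs to an earlier pair. By induction, $\Sc[T]$ and the
earlier pairs therefore make up a subobject of $\Omega[T]$ which meets $\Omega[F]$
exactly in $\Lambda^{e_U}[F]$. So adjoining the pair is a pushout of
$\Lambda^{e_U}[F]\to\Omega[F]$. If we stop just before the last pair, we have built
$\Lambda^e[T]$, and every $F$ used has fewer vertices than $T$.
\end{proof}

\section{Dendroidal Segal spaces}\label{sec:segal}

\begin{definition}
A \emph{dendroidal Segal space} is a Reedy fibrant dendroidal space $X$ such that
$X(T)\to X^{\Sc[T]}$ is a weak homotopy equivalence for every tree $T$.

We call a Reedy fibration $p$ a \emph{Segal fibration} if $p^v$ is a trivial Kan
fibration for every inner horn inclusion $v$.
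\end{definition}

By \eqref{eq:transpose}, Segal fibrations are defined by a right lifting property, so
they are stable under composition.

\begin{prop}\label{horns}
A dendroidal space $X$ is a dendroidal Segal space if and only if $X\to\ast$ is a Segal
fibration. In this case, each $X_K$ is an $\infty$-operad.
\end{prop}

\begin{proof}
Let $X$ be Reedy fibrant, let $e$ be an inner edge of $T$, and consider the Kan
fibrations
\[
X(T)\To X^{\Lambda^e[T]}\To X^{\Sc[T]}\,.
\]
Suppose that the first map is trivial for all inner horns of trees smaller than $T$.
Then the second is trivial by Lemma~\ref{core}, so the first is trivial if and only if
the composite is. Both implications follow by induction on the number of vertices,
since $\Sc[T]=\Omega[T]$ when $T$ has no inner edge. The last assertion is
\eqref{eq:transpose} for $u:\varnothing\to K$.
\end{proof}

We come to the main step.

\begin{prop}\label{delooping}
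Let $p:X\to Y$ be a Segal fibration such that $p_0:X_0\to Y_0$ is a trivial fibration
of dendroidal sets. Then $\mu_S(p)$ is a trivial Kan fibration for every tree
$S\neq\eta$.
\end{prop}

\begin{proof}
Write $\mu_S:X(S)\to M_S$ for $\mu_S(p)$. Let $\mathcal F$ be the collection of the fibres,
over vertices, of all the Kan fibrations $\mu_S$ with $S\neq\eta$. The hypothesis on
$p_0$ says that they are nonempty, and we must show that they are contractible. We claim
that \emph{each $F\in\mathcal F$ is the base of a Kan fibration $E\to F$ with $E$
contractible and with all its fibres in $\mathcal F$.}

Let $F$ be the fibre of $\mu_S$ containing a vertex $x$ of $X(S)$. Form a tree $T$ by
attaching a unary vertex under the root $e$ of $S$. As $S$ has a vertex, $e$ is an inner
edge of $T$. The face $T/e$ is isomorphic to $S$, and the resulting map
$\partial_e:S\to T$ has a retraction $\sigma:T\to S$, the degeneracy which removes the
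new vertex. Put $H=X^{\Lambda^e[T]}\times_{Y^{\Lambda^e[T]}}Y(T)$, and consider the
diagram of restriction maps
\[
\xymatrix{
X(T)\ar[r]^{\mu_T}\ar[dr]_{\lambda}&M_T\ar[r]\ar[d]^{q}&X(S)\ar[d]^{\mu_S}\\
&H\ar[r]&M_S
}
\]
in which the top composite is $\partial_e^*$. The square is a pullback by
\eqref{eq:boundary}, and $\lambda$ is a trivial Kan fibration because $p$ is a Segal
fibration. Since $\partial_e^*\sigma^*x=x$, the vertex $z=\lambda(\sigma^*x)$ of $H$ maps
to $\mu_S(x)$. Hence $q^{-1}(z)\cong F$, and the restriction
\[
E=\lambda^{-1}(z)\To q^{-1}(z)\cong F
\]
of $\mu_T$ proves the claim.

The map $E\to F$ is surjective on vertices, so $F$ is connected. If all the members of
$\mathcal F$ are $k$-connected, for some $k\geq0$, the long exact sequence of $E\to F$ shows
that they are all $(k+1)$-connected. They are therefore contractible.
\end{proof}

\begin{rem}
The tree $\eta$ has to be excluded, as the map $J\to\eta$ shows. The induction may be
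compared with the description of $n$-connective maps by means of their diagonals
\cite[Section~6.5.1]{Lu}: up to homotopy, $\mu_T$ is a pullback of the diagonal of
$\mu_S$. For simplicial spaces, the conclusion of the proposition is one of the forms of
full faithfulness in \cite[Section~2.2]{MN}.
\end{rem}

\section{Complete dendroidal Segal spaces}\label{sec:complete}

\begin{definition}\label{rezk}
The \emph{dendroidal Rezk model structure} on $\sdset$ is the left Bousfield
localization of the Reedy model structure at the maps $\Sc[T]\to\Omega[T]$ and
$\Omega[T]\otimes J\to\Omega[T]$, for all trees $T$. Its weak equivalences are the
\emph{complete weak equivalences}, and its fibrant objects are the \emph{complete
dendroidal Segal spaces}.
\end{definition}

By the general theory \cite[Theorem~4.1.1]{Hir}, \cite[Section~A.3.7]{Lu}, this model
structure is left proper, combinatorial and simplicial, with the normal monomorphisms
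as cofibrations. Its fibrant objects are the dendroidal Segal spaces $X$ for which all
the maps $X(T)\to X^{\Omega[T]\otimes J}$ are weak homotopy equivalences.

The next lemma is proved for bisimplicial sets in \cite[Section~2]{JT}, in the same way.

\begin{lemma}\label{rows}
If $X$ is Reedy fibrant, each degeneracy $X_0\to X_n$ is a weak operadic equivalence.
\end{lemma}

\begin{proof}
The matching maps of $X$ are Kan fibrations, so they have the right lifting property
with respect to a vertex $\Delta[0]\to\Delta[n]$. By \eqref{eq:transpose}, the
corresponding map $X_n\to X_0$ is a trivial fibration. The degeneracy is a section of it.
\end{proof}

\begin{prop}\label{cssres}
The complete dendroidal Segal spaces are exactly the resolutions.
\end{prop}

\begin{proof}
A resolution is Reedy fibrant, Segal and complete, by \ref{resolutions}, the last
assertion of Theorem~\ref{operadic}, and Proposition~\ref{horns}.

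Conversely, let $X$ be a complete dendroidal Segal space. Then $X^B\to X^A$ is a trivial
Kan fibration when $A\to B$ is an inner horn inclusion. The same is true for $\eta\to J$,
because the Kan fibration $X^J\to X(\eta)$ is a retraction of the weak equivalence
$X(\eta)\to X^J$. By \eqref{eq:transpose}, the map of $\infty$-operads
$X_n\to X_{\partial\Delta[n]}$ has the right lifting property with respect to all these
inclusions, so it is a fibration by Theorem~\ref{operadic}. Thus $X$ is fibrant in the
row model structure, and it is a resolution by Lemma~\ref{rows}.
\end{proof}

\begin{cor}\label{rowwise}
Every rowwise weak operadic equivalence is a complete weak equivalence. In particular,
$X_0\to X$ is a complete weak equivalence for every Reedy fibrant $X$.
\end{cor}

\begin{proof}
We argue as in \cite[Proposition~E.1.10]{Jo}. The row and Rezk model structures have the
same cofibrations and trivial fibrations, so cofibrant replacements and cylinders can be
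chosen to be common to both. We may thus assume that the given rowwise equivalence
$A\to B$ is between cofibrant objects. Any complete dendroidal Segal space $X$ is
fibrant in both structures, by Proposition~\ref{cssres}. So the sets of homotopy classes
$[A,X]$ and $[B,X]$ are the same in both, and $[B,X]\to[A,X]$ is bijective. This proves
the first assertion. The second follows by Lemma~\ref{rows}.
\end{proof}

\begin{thm}\label{first}
The inclusion $\dset\subset\sdset$ preserves and detects weak equivalences, and is a left
Quillen equivalence to the dendroidal Rezk model structure.
\end{thm}

\begin{proof}
The inclusion preserves cofibrations, and it preserves weak equivalences by
Corollary~\ref{rowwise}. Suppose that a map of dendroidal sets $f:A\to B$ is a complete
weak equivalence. To see that it is a weak operadic equivalence, we may assume that $A$
and $B$ are normal. Given an $\infty$-operad $P$, choose a resolution $X$ with $X_0=P$. It
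is a complete dendroidal Segal space, so $X^B\to X^A$ is a weak homotopy equivalence.
Taking $\pi_0$, we find that $[B,P]\to[A,P]$ is bijective, as required.

Finally, let $X$ be any complete dendroidal Segal space. As $X_0\to X$ is a complete weak
equivalence, a map $A\to X_0$ is a weak operadic equivalence if and only if its adjoint
$A\to X$ is a complete weak equivalence.
\end{proof}

\begin{cor}\label{zerorow}
A map $p:X\to Y$ between Reedy fibrant dendroidal spaces is a complete weak equivalence
if and only if $p_0$ is a weak operadic equivalence.
\end{cor}

\begin{proof}
Combine Corollary~\ref{rowwise} with Theorem~\ref{first}.
\end{proof}

\section{Segal pre-operads}\label{sec:preoper}

\begin{paragr}\label{gamma}
A \emph{Segal pre-operad} is a dendroidal space $X$ whose column $X(\eta)$ is discrete.
Every dendroidal set is one. The full subcategory $\preoper$ which they span is the
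category of presheaves on the localization of $\Delta\times\Omega$ at the maps
$([m],\eta)\to([n],\eta)$. So it is locally presentable, and the inclusion
$\gamma^*:\preoper\to\sdset$ has a left adjoint $\gamma_!$ and a right adjoint $\gamma_*$.
We usually leave $\gamma^*$ out of the notation.

\emph{If a map $i:A\to B$ of dendroidal spaces is an isomorphism at $\eta$, then
$\gamma_!(i)$ is a pushout of $i$.} Indeed, $\gamma_!A\amalg_AB$ is then a Segal
pre-operad, and it has the universal property of $\gamma_!B$. This applies to $u\pp v$
whenever $v$ is an inner horn inclusion, or $v=b_T$ with $T\neq\eta$, since the source of
such a $v$ contains all the edges of the tree.
\end{paragr}

\begin{thm}\label{model}
The category $\preoper$ has a left proper combinatorial model structure whose
cofibrations are the normal monomorphisms and whose weak equivalences are the complete
weak equivalences. A map $p$ is a trivial fibration if and only if $p(\eta)$ is
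surjective and $\mu_T(p)$ is a trivial Kan fibration for every $T\neq\eta$.
\end{thm}

\begin{proof}
Let $I$ consist of $\varnothing\to\eta$ and of the maps $\gamma_!(\delta_n\pp b_T)$ with
$n\geq0$ and $T\neq\eta$. These are normal monomorphisms by \ref{gamma}. Conversely, write
a normal monomorphism of Segal pre-operads $A\to B$ as a composite of pushouts of cells
in $\sdset$. No cell $\delta_n\pp b_\eta$ with $n>0$ occurs, for it would give a
non-degenerate $n$-simplex of $B(\eta)$. Applying $\gamma_!$, we see that $A\to B$ is a
composite of pushouts of elements of $I$. So $I$ generates the normal monomorphisms of
$\preoper$.

By adjunction and \eqref{eq:transpose}, $p$ has the right lifting property with respect
to $I$ exactly when it satisfies the condition in the statement. In that case all the
matching maps of $p$ are surjective in each degree. Hence all the rows of $p$ are trivial
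fibrations (\ref{transposition}), and $p$ is a complete weak equivalence by
Corollary~\ref{rowwise}. Now apply \ref{smith} to $\gamma^*$.
\end{proof}

\section{Segal operads}\label{sec:segoper}

\begin{definition}
A \emph{Reedy fibrant Segal operad} is a Segal pre-operad which is a dendroidal Segal
space. Borrowing a term from \cite{MN}, we call a map of Segal pre-operads an
\emph{isofibration} if it is a Segal fibration and has the right lifting property with
respect to $\eta\to J$.
\end{definition}

\begin{thm}\label{fibrations}
A map of Segal pre-operads with fibrant target is a fibration if and only if it is an
isofibration. The fibrant objects of $\preoper$ are exactly the Reedy fibrant Segal
operads.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set consisting of $\eta\to J$ and of the images under $\gamma_!$ of
the maps
\[
(\Lambda^k[n]\to\Delta[n])\pp b_T\quad(T\neq\eta)\,,\qquad
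\delta_n\pp(\Lambda^e[T]\to\Omega[T])\,.
\]
A map between discrete simplicial sets is always a Kan fibration. So, by
\eqref{eq:transpose}, the isofibrations are the maps of $\preoper$ with the right lifting
property with respect to $\Sigma$. Since $\eta\to J$ has a retraction,
Proposition~\ref{horns} shows that $X\to\ast$ is an isofibration if and only if $X$ is a
Reedy fibrant Segal operad. The second assertion is thus a special case of the first.

The map $\eta\to J$ and the displayed maps are trivial cofibrations for the Rezk model
structure, because the latter is simplicial and $\dset\subset\sdset$ is a left Quillen
functor. By \ref{gamma}, $\Sigma$ consists of trivial cofibrations of $\preoper$. Hence
every fibration is an isofibration, and every fibrant object is a dendroidal Segal space.

Conversely, let $p:X\to Y$ be an isofibration with $Y$ fibrant. Factor it as a trivial
cofibration $X\to W$ followed by a fibration $q$, and then factor $X\to W$ by the small
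object argument for $\Sigma$. We obtain
\[
X\xrightarrow{\ i\ }Z\xrightarrow{\ r\ }W\xrightarrow{\ q\ }Y\,,
\]
where $i$ is a composite of pushouts of elements of $\Sigma$, and $r$ is an isofibration.
By two-out-of-three, $r$ is a weak equivalence. The object $W$ is fibrant, so $W$ and $Z$
are dendroidal Segal spaces. Therefore $r_0:Z_0\to W_0$ is a map of $\infty$-operads. It
is a fibration by Theorem~\ref{operadic}, and a weak operadic equivalence by
Corollary~\ref{zerorow}, hence a trivial fibration.

In particular $r(\eta)$ is surjective, and by Proposition~\ref{delooping} the maps
$\mu_T(r)$ with $T\neq\eta$ are trivial Kan fibrations. By Theorem~\ref{model}, $r$ is a
trivial fibration of $\preoper$, so $qr$ is a fibration. As $p=(qr)i$ has the right
lifting property with respect to $i$, it is a retract of $qr$, and so is a fibration.
\end{proof}

\begin{thm}\label{second}
The inclusions $\dset\subset\preoper\subset\sdset$ are left Quillen equivalences.
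\end{thm}

\begin{proof}
Both inclusions are left adjoints which preserve cofibrations and which preserve and
detect weak equivalences. Let $X$ be a complete dendroidal Segal space. Then $\gamma_*X$
is fibrant in $\preoper$, hence Reedy fibrant by Theorem~\ref{fibrations}. The counit
$\gamma_*X\to X$ is an isomorphism on zeroth rows, because each $\Omega[T]$ is a Segal
pre-operad. By Corollary~\ref{zerorow}, it is a complete weak equivalence. Thus a map
$A\to\gamma_*X$ is a weak equivalence if and only if its adjoint $A\to X$ is one, and
$\gamma^*$ is a left Quillen equivalence. So is $\dset\subset\preoper$, by
Theorem~\ref{first} and two-out-of-three.
\end{proof}

Theorems \ref{first}, \ref{model}, \ref{fibrations} and \ref{second} are parts (a), (b),
(c) and (d) of the theorem of the introduction.

\begin{rem}
In \cite[Theorem~8.17]{CM2}, the fibrant Segal pre-operads are also described as the
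retracts of the objects $\gamma_*Y$, where $Y$ ranges either over the dendroidal Segal
spaces or over the complete ones. This follows at once. By \ref{gamma}, a dendroidal
Segal space $Y$ has the extension property with respect to $\Sigma$, so $\gamma_*Y$ has it
too and is fibrant. In the other direction, let $X$ be fibrant, and choose a trivial
cofibration $X\to Y$ in $\sdset$ with $Y$ complete. As $\gamma_*Y$ is the largest
subobject of $Y$ which is a Segal pre-operad, $X\to\gamma_*Y$ is a normal monomorphism. It
is a weak equivalence by Theorem~\ref{second}, so it has a retraction.
\end{rem}

\begin{rem}
Faces of linear trees are linear, and so is the tree $T$ in the proof of
Proposition~\ref{delooping} when $S$ is. All the arguments therefore apply with $\Delta$
in place of $\Omega$, starting from Joyal's model structure. They then prove the
simplicial version of the theorem, which compares quasi-categories, complete Segal spaces
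and Segal categories, and is due to Bergner \cite{Be1,Be2} and to Joyal and Tierney
\cite{JT}.
\end{rem}

\end{document}
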